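\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=2.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Hess}{\mathrm{Hess}\,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Holonomy of Limits of Riemannian Manifolds:\\ Semicontinuity without Curvature Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
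\maketitle

\begin{abstract}
In this paper, we prove that special holonomy passes to smooth limits of Riemannian manifolds when nothing but distances and volumes is controlled. Suppose that closed manifolds $M_i$ converge to a closed manifold $M$, either in the intrinsic flat sense or in the Gromov--Hausdorff sense through maps of nonzero degree, and that the volumes converge. If the $M_i$ are K\"ahler, then so is $M$. The same holds for Sasakian metrics, for parallel splittings, and for reductions to any connected Riemannian holonomy group. No curvature bound is assumed and the topology may vary. When the fundamental group does not vary, reductions to every closed subgroup of $\Or(n)$ are preserved and the restricted holonomy group is lower semicontinuous. This also holds for $C^0$ convergence on open, possibly incomplete, manifolds. Finally, we show that the volume assumption is sharp.
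\end{abstract}

\tableofcontents

\section{Introduction}

In this paper, we investigate how holonomy groups behave under limits. Our manifolds are smooth, connected, oriented, without boundary and of dimension $n\geq 2$. They carry smooth Riemannian metrics, which need not be complete. The problem is the following: if $M_i$ converges to $M$ and the holonomy groups of the $M_i$ lie in a closed subgroup $H$ of $\Or(n)$, does the holonomy group of $M$ lie in $H$? The main case is $H=\mathrm{U}(n/2)$, where one asks whether a limit of K\"ahler manifolds is K\"ahler. The complex structures are allowed to vary and nothing is assumed about them.

To see the difficulty, consider the metrics $e^{2u_i}(dx^2+dy^2)$ on the plane, where $u_i=\sin(iy)/i$ and $i=1,2,\dots$. They converge uniformly to the flat metric. Yet, for each of them, a vector transported in parallel along the $x$-axis turns at unit angular speed. Thus parallel transport does not pass to $C^0$ limits. If only distances and volumes converge, there is not even a given identification of the tangent spaces.

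Semicontinuity is known in three situations. The first is when derivatives of the metrics converge. M\"uller \cite{muller} proved that the restricted holonomy group is lower semicontinuous for the $C^2$ topology, and $C^1$ convergence is still enough to make parallel transports converge. The second is when the Ricci curvature is bounded from below. The Bochner formula is then available, and limits of K\"ahler manifolds have been studied in depth, singular limits included (see \cite{cct,fhs,ls}). The third is uniform convergence of the metric tensors on a fixed closed manifold. There one can smooth the metrics by the Ricci flow \cite{simon}, which preserves holonomy, and argue as in Bamler's proof \cite{bamler} of Gromov's $C^0$ theorem on scalar curvature \cite{gromov}. That argument requires the tensors to be uniformly close and it is not local.

K\"ahler metrics obey no curvature bound, so it is natural to ask what happens for the notions of convergence designed for that situation. One of them is the intrinsic flat convergence of Sormani and Wenger \cite{sw} together with convergence of the volumes, under which Portegies \cite{portegies} proved semicontinuity of the spectrum on functions. Another is the control of distances from below and of volume from above, as in \cite{ivanov,aps}. To our knowledge, the semicontinuity of holonomy was not known for either of them, even in the K\"ahler case. We prove it for both. The limit is always assumed to be a smooth manifold.

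Here is the content of the paper. Notations are fixed in Section \ref{s:not} and the results are stated in Section \ref{s:res}. Theorem \ref{th:A} allows arbitrary changes of topology and covers every connected holonomy group. Theorem \ref{th:B} covers every closed subgroup of $\Or(n)$ when the fundamental group is fixed. Theorem \ref{th:C} shows that an arbitrarily small loss of volume destroys the conclusion.

In Section \ref{s:asy}, we introduce asymptotic isometries and use them to lift differential forms from $M$ to $M_i$, with control of both $d$ and $\delta$. In Section \ref{s:par}, we prove that parallel endomorphisms of the exterior bundle converge to parallel endomorphisms. The starting point is the classical fact that they commute with the Hodge Laplacian \cite{chern,sew}. This property characterizes them, and its weak form involves no derivative of the metric, as in Teleman's Hodge theory for Lipschitz manifolds \cite{teleman}.

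In Section \ref{s:dist}, we construct asymptotic isometries by averaging distance functions, a device we take from \cite{bcg,bi}, and we deduce the first two theorems. The examples are given in Section \ref{s:vol}. Two appendices contain a compactness lemma, whose proof follows the method of Conti, Dolzmann and M\"uller \cite{cdm}, and an algebraic property of holonomy groups.

\section{Notations}\label{s:not}

We write $\Hol(M)$ and $\Hol^0(M)$ for the holonomy group and the restricted holonomy group of $M$. They are subgroups of $\Or(n)$, defined up to conjugation. The notation $G\prec H$ means that $G$ is conjugate in $\Or(n)$ to a subgroup of $H$. The space of parallel $k$-forms of $M$ is denoted by $\mathcal{P}^k(M)$.

Let $\Omega_c(M)$ be the space of smooth compactly supported forms of mixed degree. We write $*$ for the Hodge star, $\delta$ for the formal adjoint of $d$, $D=d+\delta$ and $\Delta=D^2$. The $L^2$ inner product and norm are $\la\cdot,\cdot\ra$ and $\|\cdot\|$. Since $d^2=0$, one has
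\begin{equation}\label{eq:split}
\|D\alpha\|^2=\|d\alpha\|^2+\|\delta\alpha\|^2,\qquad \alpha\in\Omega_c(M).
\end{equation}

For a locally Lipschitz map $f$ between $n$-manifolds, $|df|$ is the Hilbert--Schmidt norm of the differential and $J_f$ is the signed Jacobian. We let $e_f(x)$ be the Hilbert--Schmidt distance from $df|_x$ to the set of orientation preserving linear isometries. These functions are defined almost everywhere.

An \emph{endomorphism field} on $M$ is a measurable section $P$ of $\mathrm{End}(\Lambda T^*M)$. It need not preserve degrees, and $|P|$ is its pointwise operator norm. Let $p$ be a finite tuple of endomorphisms of $\Lambda\R^n$. A tuple of parallel endomorphism fields is \emph{of type $p$} if it equals $p$ in some orthonormal frame at one point, and hence at every point. If $H$ is the stabilizer of $p$ in $\Or(n)$, such a tuple exists on $M$ if and only if $\Hol(M)\prec H$.

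\section{Statement of the Results and Proof Strategy}\label{s:res}

\begin{definition}
A subgroup of $\Or(n)$ is \emph{of exterior type} if it is the stabilizer of a finite tuple of endomorphisms of $\Lambda\R^n$.
\end{definition}

The stabilizer of a form $\omega$ is of exterior type, as one sees by using $\omega\wedge\cdot\,$. So is the stabilizer of a subspace of $\Lambda\R^n$, by using the orthogonal projection, and so are intersections of such groups. This gives $\Or(k)\times\Or(n-k)$ and the groups of Berger's list,
\begin{equation}\label{eq:berger}
\SO(m),\quad \mathrm{U}(m),\quad \mathrm{SU}(m),\quad \mathrm{Sp}(m),\quad \mathrm{Sp}(m)\mathrm{Sp}(1),\quad \mathrm{G}_2,\quad \mathrm{Spin}(7).
\end{equation}
In fact, every restricted holonomy group is of exterior type (Proposition \ref{pr:ext}).

For closed $n$-manifolds $M_i$ and $M$, we consider the following conditions.
\begin{itemize}
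\item[$(V)$] $\limsup \vol(M_i)\leq\vol(M)$.
\item[$(F)$] $M_i$ converges to $M$ in the intrinsic flat sense of \cite{sw}.
\item[$(D)$] There are continuous maps $h_i:M_i\to M$ of nonzero degree and positive numbers $\eps_i\to0$ such that
\[
d_M(h_i(x),h_i(x'))\leq d_{M_i}(x,x')+\eps_i,\qquad x,x'\in M_i.
\]
\end{itemize}
Condition $(D)$ is satisfied by Gromov--Hausdorff approximations of nonzero degree. In particular, it holds for metrics on a fixed manifold whose distance functions converge uniformly to $d_M$.

\begin{theorem}\label{th:A}
Let $M_i$ and $M$ be closed $n$-manifolds satisfying $(V)$ and one of the conditions $(F)$, $(D)$. Then the following hold.
\begin{itemize}
\item[(i)] If $H$ is of exterior type and $\Hol(M_i)\prec H$ for all $i$, then $\Hol(M)\prec H$. In particular, $M$ is K\"ahler if the $M_i$ are.
\item[(ii)] For every $k$, $\limsup\dim\mathcal{P}^k(M_i)\leq\dim\mathcal{P}^k(M)$.
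\item[(iii)] If the $M_i$ are Sasakian, then so is $M$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th:B}
Assume that one of the following holds:
\begin{itemize}
\item[(a)] $M_i$ and $M$ are closed and satisfy $(V)$ and $(D)$, with maps $h_i$ which are injective on fundamental groups;
\item[(b)] $M_i=(X,g_i)$ and $M=(X,g)$, where $X$ is any manifold and $g_i\to g$ uniformly on compact sets.
\end{itemize}
Then $\Hol^0(M)\prec\Hol^0(M_i)$ for all large $i$. Moreover, if $H$ is any closed subgroup of $\Or(n)$ and $\Hol(M_i)\prec H$ for all $i$, then $\Hol(M)\prec H$.
\end{theorem}

\begin{theorem}\label{th:C}
Let $m\geq2$ and $\sigma>0$. On the torus of dimension $2m$, there are a metric $g$ with holonomy group $\SO(2m)$ and K\"ahler metrics $g_i$, uniformly bi-Lipschitz to $g$, such that $d_{g_i}\to d_g$ uniformly and $\vol(g_i)\leq(1+\sigma)\vol(g)$.
\end{theorem}

\begin{remark}
We do not know whether the conclusions of Theorem \ref{th:B} hold under the sole assumptions of Theorem \ref{th:A}.
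\end{remark}

The first two theorems are proved as follows. We replace the given convergence by Lipschitz maps to $M$ which are injective and almost isometric outside a set of small volume. These maps carry the parallel endomorphism fields of $M_i$ to bounded measurable fields on $M$. We show that any weak limit of these fields commutes with $\Delta$ and is therefore parallel. Such a limit could a priori be zero, because of oscillations. We exclude this by showing that the convergence is strong.

\section{Asymptotic Isometries and Computational Tools}\label{s:asy}

\subsection{Definition and First Properties}

Let $U_i\subset M_i$ be open, let $f_i:U_i\to M$ be locally Lipschitz, and let $\zeta_i:M_i\to[0,1]$ be locally Lipschitz with $\supp\zeta_i\subset U_i$. We write $J_i=J_{f_i}$, $e_i=e_{f_i}$ and, for $C\subset M$, $C_i=f_i^{-1}(C)$.

\begin{definition}\label{def:ai}
The sequence $(f_i,\zeta_i)$ is an \emph{asymptotic isometry} from $(M_i)$ to $M$ if the following hold for every compact $C\subset M$.
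\begin{itemize}
\item[(A1)] $\vol(C_i)$ and $\|df_i\|_{L^\infty(C_i)}$ are bounded independently of $i$.
\item[(A2)] $\int_{C_i}\big(e_i+(1-\zeta_i)+|d\zeta_i|^2\big)\to0$.
\item[(A3)] There are compactly supported Lipschitz functions $\chi_i:M_i\to[0,1]$, equal to $1$ on $C_i\cap\supp\zeta_i$, with $\sup_i\|d\chi_i\|_\infty<\infty$.
\item[(A4)] $\int\zeta_i f_i^*\mu\to1$ for some $n$-form $\mu\in\Omega_c(M)$ with $\int\mu=1$.
\end{itemize}
\end{definition}

\begin{remark}\label{re:proper}
The functions $\zeta_i$ are needed only for condition $(F)$. If the $f_i:M_i\to M$ are proper maps of degree one and $\zeta_i=1$, then (A4) is automatic. In that case (A3) follows from (A1), by taking $\chi_i=\chi\circ f_i$ for a fixed cutoff function $\chi$. If the $M_i$ are closed, one can take $\chi_i=1$.
\end{remark}

We fix an asymptotic isometry until the end of Section \ref{s:par}. Below, $c$ denotes a constant and $\eps_i$ a sequence tending to zero. Both may depend on the compact set $C$ and may change from line to line.

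Let $G_i$ be the set of points $x\in U_i$ such that $f_i$ is differentiable at $x$, $e_i(x)\leq1/2$, and $x$ is the only preimage of $f_i(x)$.

\begin{lemma}\label{le:good}
For every compact $C\subset M$, one has $\vol(C_i\setminus G_i)\to0$ and $\vol(C\setminus f_i(G_i))\to0$.
\end{lemma}

\begin{proof}
Enlarging $C$, we may assume that it is a connected smooth domain containing $\supp\mu$. By (A1), $|J_i-1|\leq c\,e_i$ on $C_i$, so that $\int_{C_i}|J_i-1|\to0$. For almost every $y\in C$, set
\[
N_i(y)=\#f_i^{-1}(y),\qquad m_i(y)=\sum_{f_i(x)=y}\zeta_i(x)\,\mathrm{sign}\,J_i(x).
\]
Let $\psi$ be a smooth $(n-1)$-form supported in the interior of $C$. By (A3), $\zeta_if_i^*\psi$ has compact support. The area formula and Stokes' formula give
\[
\Big|\int m_i\,d\psi\Big|=\Big|\int\zeta_i f_i^*d\psi\Big|=\Big|\int d\zeta_i\wedge f_i^*\psi\Big|\leq\eps_i\|\psi\|_\infty.
\]
Thus the total variation of $m_i$ in the interior of $C$ tends to zero. By the Poincar\'e inequality, $m_i$ minus its mean tends to zero in $L^1(C)$. By (A4), the means tend to $1$. Moreover,
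\[
\int_C|N_i-m_i|=\int_{C_i}(|J_i|-\zeta_iJ_i)\to0.
\]
Hence $N_i\to1$ in $L^1(C)$.

Let $B_i$ be the set of $x\in C_i$ with $N_i(f_i(x))\geq2$. Then $\int_{B_i}|J_i|\leq2\int_C|N_i-1|\to0$, and therefore $\vol(B_i)\to0$. The set where $e_i>1/2$ is controlled by (A2). This proves the first claim. For the second one, note that
\[
\vol(C\cap f_i(G_i))=\int_{C_i\cap G_i}|J_i|=\int_{C}N_i+o(1)\to\vol(C).\qedhere
\]
\end{proof}

At $x\in G_i$ one has $J_i(x)>0$, and there is a unique orientation preserving isometry $A_i(x)$ nearest to $df_i|_x$.

\begin{definition}
If $P$ is an endomorphism field on $M_i$, its \emph{transplant} $\tau_iP$ is the endomorphism field on $M$ defined as follows. At $f_i(x)$, with $x\in G_i$, it is the image of $P|_x$ under $A_i(x)$. Outside $f_i(G_i)$, it is zero.
\end{definition}

\subsection{Lifting Differential Forms}

There are two natural ways to lift $\varphi\in\Omega_c(M)$ to $M_i$, namely
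\[
I_i\varphi=\zeta_i\,f_i^*\varphi,\qquad I_i^\sharp\varphi=\zeta_i\,{*^{-1}}f_i^*(*\varphi).
\]
The first is adapted to $d$ and the second to $\delta$. Both are bounded forms with compact support.

\begin{lemma}\label{le:est}
Let $\alpha,\varphi\in\Omega_c(M)$ be supported in a compact set $C$, and let $P$ be an endomorphism field on $M_i$ with $|P|\leq1$. Then
\begin{gather}
\|I_i\varphi\|+\|I_i^\sharp\varphi\|\leq c\|\varphi\|_\infty,\label{eq:e0}\\
\|I_i\varphi-I_i^\sharp\varphi\|+\|dI_i\varphi-I_id\varphi\|+\|\delta I_i^\sharp\varphi-I_i^\sharp\delta\varphi\|\leq\eps_i\|\varphi\|_\infty,\label{eq:e1}\\
\big|\la PI_i\alpha,I_i\varphi\ra-\la(\tau_iP)\alpha,\varphi\ra\big|\leq\eps_i\|\alpha\|_\infty\|\varphi\|_\infty,\label{eq:e2}
\end{gather}
where $c$ and $\eps_i$ do not depend on $\alpha$, $\varphi$, $P$.
\end{lemma}

\begin{proof}
Estimate \eqref{eq:e0} follows from (A1). The forms $f_i^*\varphi$ and $*^{-1}f_i^*(*\varphi)$ are polynomial in $df_i$, and they agree when $df_i$ is an orientation preserving isometry. Their difference is thus pointwise at most $c\,e_i\|\varphi\|_\infty$. Pull-back by a locally Lipschitz map commutes with $d$ in the sense of distributions, so that
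\[
dI_i\varphi-I_id\varphi=d\zeta_i\wedge f_i^*\varphi.
\]
Conjugating by $*$ gives the corresponding formula for $\delta$ and $I_i^\sharp$. Now \eqref{eq:e1} follows from (A2), since $e_i$ is bounded on $C_i$.

By a change of variables, $\la(\tau_iP)\alpha,\varphi\ra$ is the integral over $G_i$ of the pointwise product $(PA_i^*\alpha,A_i^*\varphi)J_i$. On $C_i\cap G_i$, this integrand differs from $(PI_i\alpha,I_i\varphi)$ by at most $c(e_i+1-\zeta_i)\|\alpha\|_\infty\|\varphi\|_\infty$. The set $C_i\setminus G_i$ is handled by Lemma \ref{le:good}.
\end{proof}

We have no bound on $\delta I_i\varphi$ or on $dI_i^\sharp\varphi$. The next result provides a single lift which is adapted to both operators.

\begin{proposition}\label{pr:lift}
For every $\alpha\in\Omega_c(M)$, there are forms $\alpha_i\in\Omega_c(M_i)$ such that
\[
\|\alpha_i-I_i\alpha\|\to0,\qquad\|D\alpha_i-I_iD\alpha\|\to0.
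\]
\end{proposition}

\begin{proof}
Set $a_i=I_i\alpha$ and $b_i=I_i^\sharp\alpha$. Let $q_i$ be the orthogonal projection of $a_i-b_i$ onto the $L^2$ closure of $d\,\Omega_c(M_i)$. Then $\|q_i\|\to0$ by \eqref{eq:e1}. In the sense of distributions, $dq_i=0$ and $\delta(a_i-b_i-q_i)=0$. Consequently,
\[
D(a_i-q_i)=da_i+\delta b_i.
\]
The right-hand side is in $L^2$, so $a_i-q_i$ is in $W^{1,2}_{\rm loc}$ by ellipticity.

Take $\chi_i$ as in (A3) for $C=\supp\alpha$, and put $\alpha_i'=\chi_i(a_i-q_i)$. On the supports of $a_i$ and $b_i$, one has $\chi_i=1$, and $d\chi_i=0$ almost everywhere. Therefore
\[
\|\alpha_i'-a_i\|\leq\|q_i\|,\qquad\|D\alpha_i'-da_i-\delta b_i\|\leq c\|q_i\|.
\]
Also $\|da_i+\delta b_i-I_iD\alpha\|\to0$ by \eqref{eq:e1}. It remains to approximate each compactly supported form $\alpha_i'$ by a smooth one in $W^{1,2}$.
\end{proof}

We call such a sequence $(\alpha_i)$ a \emph{good lift} of $\alpha$.

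\section{Study of Parallel Endomorphism Fields}\label{s:par}

\subsection{A Characterization by the Hodge Laplacian}

\begin{proposition}\label{pr:comm}
Let $P$ be an endomorphism field with $|P|\leq1$ on a Riemannian manifold $N$.
\begin{itemize}
\item[(i)] If $P$ is parallel then, for all $\alpha,\beta\in\Omega_c(N)$,
\[
\la DP\alpha,D\beta\ra=\la D\alpha,DP^*\beta\ra,\qquad\|DP\alpha\|\leq\|D\alpha\|.
\]
\item[(ii)] If $\la P\alpha,\Delta\beta\ra=\la\Delta\alpha,P^*\beta\ra$ for all $\alpha,\beta\in\Omega_c(N)$, then $P$ agrees almost everywhere with a smooth parallel field.
\end{itemize}
\end{proposition}

\begin{proof}
(i) The Weitzenb\"ock formula reads $\Delta=\nabla^*\nabla+W$. At each point, $W$ is a sum of products of two elements of the holonomy algebra acting on forms (cf. \cite{sew}). A parallel $P$ commutes with both terms, hence with $\Delta$. This gives the identity. The field $S=(1-P^*P)^{1/2}$ is parallel too, so that
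\[
\|D\alpha\|^2=\la\Delta\alpha,(P^*P+S^2)\alpha\ra=\|DP\alpha\|^2+\|DS\alpha\|^2.
\]

(ii) The assumption says that $\Delta(P\alpha)=P\Delta\alpha$ as distributions. For a smooth function $u$ and any distributional form $T$, one has
\[
\Delta(uT)=u\Delta T+(\Delta u)T-2\nabla_{\mathrm{grad}\,u}T.
\]
Apply this to $T=P\alpha$ and to $T=\alpha$, and use $\Delta(Pu\alpha)=P\Delta(u\alpha)$. One gets
\[
\nabla_{\mathrm{grad}\,u}(P\alpha)=P\nabla_{\mathrm{grad}\,u}\alpha.
\]
Gradients span the tangent bundle locally, so $\nabla P=0$ as a distribution. In a local frame, the first derivatives of $P$ are then linear in $P$ with smooth coefficients. Hence $P$ is smooth.
\end{proof}

\subsection{Passage to the Limit}

\begin{theorem}\label{th:limit}
Let $P_i$ be parallel endomorphism fields on $M_i$ with $\sup_i|P_i|<\infty$. Then a subsequence of $(\tau_iP_i)$ converges in $L^2_{\rm loc}$ to a parallel endomorphism field on $M$.
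\end{theorem}

\begin{proof}
We may assume that $|P_i|\leq1$ and that $\tau_iP_i$ converges to some $P$ in the weak-$*$ topology of $L^\infty$.

\emph{Step 1: $P$ is parallel.} Let $\alpha,\beta\in\Omega_c(M)$ and $\gamma=D\beta$, and choose good lifts $\alpha_i,\beta_i,\gamma_i$. Then $\|D\beta_i-\gamma_i\|\to0$. By Proposition \ref{pr:comm} and \eqref{eq:e0},
\begin{equation}\label{eq:bdd}
\sup_i\|DP_i\alpha_i\|\leq\sup_i\|D\alpha_i\|<\infty.
\end{equation}
It follows that
\begin{align*}
\la DP_i\alpha_i,D\beta_i\ra&=\la DP_i\alpha_i,\gamma_i\ra+o(1)=\la P_i\alpha_i,D\gamma_i\ra+o(1)\\
&=\la P_iI_i\alpha,I_i\Delta\beta\ra+o(1).
\end{align*}
By \eqref{eq:e2}, this tends to $\la P\alpha,\Delta\beta\ra$. The same computation for $P_i^*$ shows that $\la D\alpha_i,DP_i^*\beta_i\ra$ tends to $\la\Delta\alpha,P^*\beta\ra$. The two sequences are equal by Proposition \ref{pr:comm}(i). Thus $P$ is parallel by Proposition \ref{pr:comm}(ii).

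\emph{Step 2: the convergence is strong.} Let $B\subset M$ be a small coordinate ball, let $\alpha\in\Omega_c(B)$ with a good lift $(\alpha_i)$, and set $w_i=(\tau_iP_i)\alpha$. For $\varphi\in\Omega_c(B)$, Lemma \ref{le:est} gives
\begin{align*}
\la w_i,D\varphi\ra&=\la P_i\alpha_i,\,dI_i\varphi+\delta I_i^\sharp\varphi\ra+O(\eps_i\|\varphi\|_{C^1})\\
&=\la\delta P_i\alpha_i,I_i\varphi\ra+\la dP_i\alpha_i,I_i^\sharp\varphi\ra+O(\eps_i\|\varphi\|_{C^1}).
\end{align*}
By \eqref{eq:split}, \eqref{eq:e0} and \eqref{eq:bdd}, we obtain
\[
|\la w_i,D\varphi\ra|\leq c\|\varphi\|_\infty+\eps_i\|\varphi\|_{C^1},
\]
where $c$ and $\eps_i$ depend on $\alpha$ but not on $\varphi$. Lemma \ref{le:compact} now shows that $w_i\to P\alpha$ in $L^2$. Since $B$ and $\alpha$ are arbitrary, $\tau_iP_i\to P$ in $L^2_{\rm loc}$.
\end{proof}

\subsection{Consequences for Holonomy}

\begin{corollary}\label{co:hol}
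\begin{itemize}
\item[(i)] Let $P_i$ be parallel tuples of a fixed type $p$ on $M_i$. Then a subsequence of $(\tau_iP_i)$ converges in $L^2_{\rm loc}$ to a parallel tuple of type $p$ on $M$.
\item[(ii)] If $H$ is of exterior type and $\Hol(M_i)\prec H$ for all $i$, then $\Hol(M)\prec H$.
\item[(iii)] For every $k$, $\limsup\dim\mathcal{P}^k(M_i)\leq\dim\mathcal{P}^k(M)$.
\end{itemize}
\end{corollary}

\begin{proof}
Theorem \ref{th:limit} gives a parallel limit tuple $P$. By Lemma \ref{le:good}, after passing to a further subsequence, there is a point $y$ which lies in $f_i(G_i)$ for all $i$ and at which $\tau_iP_i|_y\to P|_y$. In an orthonormal frame at $y$, the tuples $\tau_iP_i|_y$ belong to the $\Or(n)$-orbit of $p$. This orbit is compact, which proves (i) and hence (ii).

For (iii), suppose that infinitely many $M_i$ carry $l$ pointwise orthonormal parallel $k$-forms $\omega_i^1,\dots,\omega_i^l$. Apply the same argument to the fields $\omega_i^j\wedge\cdot\,$, with limits $P^j$. The forms $P^j(1)$ are parallel, and at $y$ they are orthonormal $k$-forms.
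\end{proof}

\section{Convergence of Distances and Volumes}\label{s:dist}

\subsection{Averaging Distance Functions}

\begin{lemma}\label{le:avg}
Let $M$ be closed. There are $c,r_0>0$ with the following property. Let $0<r<r_0$, let $X$ be a metric space and let $h:X\to M$ be any map. Let $u_y:X\to\R$, $y\in M$, be $1$-Lipschitz functions, jointly continuous in $(y,x)$, such that
\[
|u_y(x)-d_M(y,h(x))|\leq r^2.
\]
Then there is a Lipschitz map $f:X\to M$ with $d_M(f,h)\leq cr^2$ such that
\[
|d(f\circ j)|\leq\sqrt n+cr\quad\text{almost everywhere}
\]
for every $1$-Lipschitz map $j$ from a Riemannian $n$-manifold to $X$.
\end{lemma}

\begin{proof}
Embed $M$ isometrically in some $\R^N$. Fix a smooth nonincreasing function $\eta$, equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$. Define
\[
v(x)=\int_M\eta\Big(\frac{u_y(x)}r\Big)dy,\qquad F(x)=\frac1{v(x)}\int_M y\,\eta\Big(\frac{u_y(x)}r\Big)dy\in\R^N.
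\]
Let $z=h(x)$. Only the points $y=\exp_z(rw)$ with $|w|\leq2$ contribute. For these,
\[
y-z=rw+O(r^2),\qquad dy=r^n(1+O(r))\,dw,\qquad u_y(x)/r=|w|+O(r),
\]
with constants depending only on $M$. Hence $v(x)=r^n\big(\int\eta(|w|)dw+O(r)\big)$ and, by symmetry, $F(x)=z+O(r^2)$. In particular $F$ is Lipschitz. We set $f=\pi\circ F$, where $\pi$ is the nearest point projection onto $M$. Along the image of $F$, the operator norm of $d\pi$ is at most $1+O(r^2)$.

We now compose with $j$ and omit it from the notation. For almost every $x$, almost every $u_y$ is differentiable at $x$, with $|du_y|\leq1$, and
\[
dF=\frac1{rv}\int_M\eta'\Big(\frac{u_y}r\Big)\,(y-F)\otimes du_y\,dy.
\]
Let $L$ be a linear map from the tangent space at $x$ to $\R^N$, with Hilbert--Schmidt norm $1$. Then
\[
\mathrm{tr}(L^TdF)\leq\frac{\int_{T_zM}|L^Tw|\,|\eta'(|w|)|\,dw}{\int_{T_zM}\eta(|w|)\,dw}+O(r).
\]
Since $\int_0^\infty t^n|\eta'|\,dt=n\int_0^\infty t^{n-1}\eta\,dt$, the quotient is $n$ times the mean of $|L^Tw|$ over the unit sphere of $T_zM$. The mean of $|L^Tw|^2$ is at most $1/n$, so the quotient is at most $\sqrt n$. As $L$ is arbitrary, $|dF|\leq\sqrt n+O(r)$.
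\end{proof}

\begin{proposition}\label{pr:build}
Under the assumptions of Theorem \ref{th:A}, there is an asymptotic isometry from $(M_i)$ to $M$, after discarding finitely many terms and possibly reversing the orientations of some $M_i$. Under $(D)$, one can take $\zeta_i=1$ and $f_i:M_i\to M$ of degree one and homotopic to $h_i$.
\end{proposition}

\begin{proof}
We first construct $f_i$ and $\zeta_i$ such that
\begin{equation}\label{eq:goal}
\begin{gathered}
\|df_i\|_\infty\leq\sqrt n+o(1),\qquad\liminf\int\zeta_iJ_i\geq\vol(M),\\
\vol\{\zeta_i<1\}+\|d\zeta_i\|\to0.
\end{gathered}
\end{equation}

Assume $(D)$, and orient $M_i$ so that $\deg h_i>0$. The functions
\[
u_y(x)=\inf_{x'\in M_i}\big(d_M(y,h_i(x'))+d_{M_i}(x',x)\big)
\]
are $1$-Lipschitz in each variable and differ from $d_M(y,h_i(x))$ by at most $\eps_i$. Lemma \ref{le:avg} with $r=\sqrt{\eps_i}$ gives a map $f_i:M_i\to M$, which is homotopic to $h_i$ for large $i$. Since $\int J_i=\deg(h_i)\vol(M)$, we get \eqref{eq:goal} with $\zeta_i=1$.

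Assume $(F)$. By \cite[Theorem 4.2]{sw}, $M$ and the $M_i$ embed in one complete metric space $Z$, with distances preserved, so that their fundamental currents converge in the flat norm and hence weakly. That is,
\begin{equation}\label{eq:weak}
\int_{M_i}v_0\,dv_1\wedge\dots\wedge dv_n\to\int_Mv_0\,dv_1\wedge\dots\wedge dv_n
\end{equation}
for all bounded Lipschitz functions $v_0,\dots,v_n$ on $Z$. The mass on open sets is lower semicontinuous under weak convergence \cite{ak}. Together with $(V)$, this shows that the volume of the part of $M_i$ outside any fixed neighbourhood of $M$ tends to zero.

Fix a small $r$, let $\varrho$ be the distance to $M$ in $Z$, and let $X=\{\varrho<r^2\}$. Apply Lemma \ref{le:avg} with $u_y=d_Z(y,\cdot)$ and with $h(x)$ a nearest point of $M$. The resulting map $f^r:X\to M$ has degree one on $M$, being close to the identity there. Let $\zeta^r:Z\to[0,1]$ be a Lipschitz function equal to $1$ where $\varrho\leq r^2/3$ and to $0$ where $\varrho\geq r^2/2$.

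As $i\to\infty$, both the volume of $M_i\cap\{\zeta^r<1\}$ and $\int_{M_i}|d\zeta^r|^2$ tend to zero. The product of $\zeta^r$ with the pull-back by $f^r$ of the volume form of $M$ is a finite sum of forms as in \eqref{eq:weak}. Hence
\[
\int_{M_i}\zeta^rJ_{f^r}\to\vol(M).
\]
We obtain \eqref{eq:goal} by restricting $f^{r_i}$ and $\zeta^{r_i}$ to $M_i$, where $r_i\to0$ slowly enough.

We conclude in the same way in both cases. By the inequality between arithmetic and geometric means, $J_i\leq(|df_i|^2/n)^{n/2}\leq\lambda_i$ for some constants $\lambda_i\to1$. Thus
\[
0\leq\int\zeta_i(\lambda_i-J_i)\leq\lambda_i\vol(M_i)-\int\zeta_iJ_i,
\]
and the upper limit of the right-hand side is at most zero. It follows that $\int\zeta_iJ_i\to\vol(M)$. This is (A4), and under $(D)$ it shows that $\deg f_i=1$ for large $i$.

It also follows that $J_i\to1$ in measure. An $n\times n$ matrix $L$ with $|L|^2\leq n$ and $\det L\geq1$ lies in $\SO(n)$. By compactness, $e_i\to0$ in measure. As $e_i$ is bounded, (A2) holds. Conditions (A1) and (A3) are clear.
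\end{proof}

\subsection{Proof of Theorem \ref{th:A}}

Items (i) and (ii) follow from Proposition \ref{pr:build} and Corollary \ref{co:hol}.

For (iii), recall that $(M,g)$ is Sasakian when the cone $\big((0,\infty)\times M,\,dt^2+t^2g\big)$ is K\"ahler. The maps $\mathrm{id}\times f_i$, with the same functions $\zeta_i$, form an asymptotic isometry between the cones. For (A3), one uses a cutoff function of $t$. It remains to apply Corollary \ref{co:hol}(ii) to the cones and the unitary group.\qed

\subsection{Proof of Theorem \ref{th:B}}

In case (a), take $f_i$ from Proposition \ref{pr:build}. A map of degree one is onto on fundamental groups, so $f_i$ induces an isomorphism. In case (b), take $f_i=\mathrm{id}$. In both cases, $\Gamma=\pi_1(M)$ acts on the universal coverings $\tilde M_i$ and $\tilde M$, and $f_i$ lifts to an equivariant proper map of degree one. By Remark \ref{re:proper}, these lifts form an asymptotic isometry. The corresponding transplants $\tau_i$ commute with $\Gamma$.

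There are finitely many conjugacy classes of restricted holonomy groups in dimension $n$ (see Appendix \ref{app:ext}). Consider any subsequence along which $\Hol^0(M_i)=\Hol(\tilde M_i)$ is conjugate to a fixed group $K$. By Proposition \ref{pr:ext} and Corollary \ref{co:hol}(ii), $\Hol^0(M)\prec K$. This proves the first assertion.

For the second one, we stay in such a subsequence. Let $p$ be a basis of the space of $K$-equivariant endomorphisms of $\Lambda\R^n$. Its stabilizer is $K$. Every $\rho\in\Or(n)$ which normalizes $K$ preserves that space. Thus $\rho\cdot p=L(\rho)p$, where $L(\rho)$ is a matrix acting on the entries of the tuple and depending continuously on $\rho$.

Choose an orthonormal frame of $\tilde M_i$ in which the holonomy group of $\tilde M_i$ is $K$, and let $\mathcal{B}_i$ be the set of its parallel translates. In the corresponding frame of $M_i$,
\[
K\subset\Hol(M_i)\subset b_iHb_i^{-1}
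\]
for some $b_i\in\Or(n)$. Passing to a subsequence and conjugating $H$, we may assume that $b_i\to1$. Then $K\subset H$, because $H$ is closed.

Let $P_i$ be the parallel tuple on $\tilde M_i$ which equals $p$ in the frames of $\mathcal{B}_i$. By Corollary \ref{co:hol}(i), we may assume that $\tau_iP_i$ converges to a parallel tuple $P$ of type $p$. The frames in which $P$ equals $p$ form a principal $K$-bundle $\mathcal{B}$ over $\tilde M$, invariant under parallel transport.

Let $\gamma\in\Gamma$. One has $\gamma\mathcal{B}_i=\mathcal{B}_i\rho_i$ for some $\rho_i\in\Hol(M_i)$, and $\rho_i$ normalizes $K$. Hence $\gamma_*P_i=L(\rho_i)P_i$. If $\rho$ is a limit point of $(\rho_i)$, then $\rho\in H$ and $\gamma_*P=L(\rho)P$. This means that $\gamma\mathcal{B}=\mathcal{B}\rho$. Therefore the parallel $H$-bundle $\mathcal{B}H$ is $\Gamma$-invariant. It descends to $M$, and so $\Hol(M)\prec H$.\qed

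\section{Sharpness of the Volume Assumption}\label{s:vol}

Let $T=\C^m/\mathbb{Z}^{2m}$, $m\geq2$, with its flat metric $g_0$ and its complex structure $J$.

\begin{proposition}\label{pr:flex}
Let $s:T\to(0,1]$ be smooth and let $g=s^2g_0$. For every $\eps\in(0,1/2)$, there is a K\"ahler metric $g'$ in the K\"ahler class of $g_0$ such that
\[
(1-\eps)g\leq g'\leq3g_0,\qquad d_{g'}\leq d_g+10\eps.
\]
\end{proposition}

\begin{proof}
Choose a finite $\eps$-net for $g_0$. Join each pair of its points by a polygonal path with short edges, whose $g$-length is less than their $g$-distance plus $\eps$. Since $\dim T\geq4$, small generic translations make all the edges pairwise disjoint. We thus get finitely many disjoint straight segments with the following property. Any two points of the net are joined by some of these segments, of total $g$-length less than their $g$-distance plus $\eps$, and by gaps of total $g_0$-length less than $\eps$.

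We modify $g_0$ in disjoint neighbourhoods of the segments. Near one of them, take affine unitary coordinates $(x+\sqrt{-1}\,y,w)\in\C\times\C^{m-1}$ in which it lies on the $x$-axis. Choose a smooth function $a(x,w)$, supported close to the segment, such that
\[
0\leq a(x,w)\leq1-s(x,0,w)^2,
\]
with equality on the right along the segment. Fix $\psi\in C_c^\infty(\R)$ with $|\psi''|\leq1$ and $\psi''(0)=-1$. For small $t>0$, put $\phi=t^2a(x,w)\psi(y/t)$ and
\begin{align*}
g'&=g_0+\Hess\phi+\Hess\phi(J\cdot,J\cdot)\\
&=g_0+a\,\psi''(y/t)\,(dx^2+dy^2)+O(t).
\end{align*}
Then $(s^2-O(t))g_0\leq g'\leq(2+O(t))g_0$. So $g'$ is a K\"ahler metric in the class of $g_0$, and it satisfies the required bounds for small $t$.

Along the segment, $g'(\partial_x,\partial_x)=s^2+O(t)$. Hence the $g'$-length of each segment tends to its $g$-length as $t\to0$. The gaps and the two paths to the net have total $g'$-length at most $3\sqrt3\,\eps$. The estimate on $d_{g'}$ follows.
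\end{proof}

\begin{proof}[Proof of Theorem \ref{th:C}]
Choose $s$ so close to $1$ that $\vol(g_0)\leq(1+\sigma)\vol(g)$, and equal to $(1+\kappa|z|^2)^{-1}$ near the origin for some $\kappa>0$. There $g$ has constant nonzero curvature, so its holonomy group is $\SO(2m)$. Apply Proposition \ref{pr:flex} with $\eps\to0$. The distance functions converge uniformly to $d_g$. Each metric has the volume of $g_0$, since it lies in the same K\"ahler class.
\end{proof}

\appendix

\section{A Compactness Lemma}

We use the Lipschitz truncation lemma (see \cite{af} and \cite[Section 6.6.3]{eg}). If $1<q<\infty$, $u\in W^{1,q}(\R^n)$ and $\lambda>0$, there is a $c\lambda$-Lipschitz function which equals $u$ outside a set of measure at most $c\lambda^{-q}\|u\|^q_{W^{1,q}}$. Here $c$ depends only on $n$ and $q$. Cutting this function off at $\pm\|u\|_\infty$, we may also assume that it is bounded by $\|u\|_\infty$.

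\begin{lemma}\label{le:compact}
Let $B$ be a small coordinate ball in a Riemannian manifold. Let $w_i$ be forms supported in a fixed compact subset $C$ of $B$, and converging to $w$ in the weak-$*$ topology of $L^\infty$. Suppose that, with $\eps_i\to0$,
\begin{equation}\label{eq:hyp}
|\la w_i,D\varphi\ra|\leq c\|\varphi\|_\infty+\eps_i\|\varphi\|_{C^1},\qquad\varphi\in\Omega_c(B).
\end{equation}
Then $w_i\to w$ in $L^2$.
\end{lemma}

\begin{proof}
The limit satisfies $|\la w,D\varphi\ra|\leq c\|\varphi\|_\infty$. Subtracting it, we may assume that $w=0$. By mollification, \eqref{eq:hyp} extends to compactly supported Lipschitz forms, with the Lipschitz norm in place of the $C^1$ norm.

Let $E$ be a properly supported parametrix of the elliptic operator $D$ on $B$, so that $DE-1$ is smoothing. Fix $q>n$. The forms $\varphi_i=Ew_i$ are supported in a fixed compact set and tend weakly to zero in $W^{1,q}$. Hence $\|\varphi_i\|_\infty\to0$. Moreover $D\varphi_i-w_i\to0$ uniformly on $C$, so that
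\[
\|w_i\|^2=\la w_i,D\varphi_i\ra+o(1).
\]

For $\lambda\geq1$, apply the truncation lemma to the components of $\varphi_i$, and multiply the result by a fixed cutoff function equal to $1$ near $C$. This gives forms $\varphi_i^\lambda$ with Lipschitz norm at most $c\lambda$ and with $\|\varphi_i^\lambda\|_\infty\leq c\|\varphi_i\|_\infty$. By \eqref{eq:hyp}, $\la w_i,D\varphi_i^\lambda\ra\to0$ for fixed $\lambda$.

On $C$, the forms $D\varphi_i$ and $D\varphi_i^\lambda$ agree outside a set of measure at most $c\lambda^{-q}$. H\"older's inequality gives
\[
\|D\varphi_i-D\varphi_i^\lambda\|_{L^1(C)}\leq c\lambda^{1-q}.
\]
As the $w_i$ are uniformly bounded, $\limsup\|w_i\|^2\leq c\lambda^{1-q}$. We conclude by letting $\lambda\to\infty$.
\end{proof}

\section{Holonomy Groups Are of Exterior Type}\label{app:ext}

We recall the structure of a restricted holonomy group $K$ (see \cite[Chapter IV]{kn} and \cite[Chapter 10]{besse}); completeness is not needed. There is an orthogonal splitting $\R^n=V_0\oplus V_1\oplus\dots\oplus V_l$ with $K=K_1\times\dots\times K_l$. Each $K_j$ is compact and connected, acts irreducibly on $V_j$, and acts trivially on the other summands. By Berger's theorem, $K_j$ is either in the list \eqref{eq:berger} or the connected isotropy group of an irreducible simply connected compact symmetric space. In particular, there are finitely many possibilities for $K$ up to conjugacy.

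\begin{proposition}\label{pr:ext}
Let $K\subset\Or(n)$ be a restricted holonomy group. If $a\in\Or(n)$ commutes with every $K$-equivariant endomorphism of $\Lambda\R^n$, then $a\in K$. Thus $K$ is of exterior type.
\end{proposition}

\begin{proof}
The element $a$ fixes every $K$-invariant form and preserves every $K$-submodule of $\Lambda\C^n$. So it is the identity on $V_0$ and it preserves each $V_j$. Its restriction to $V_j$ has the same two properties with respect to $K_j$. We may therefore assume that $K$ is irreducible.

Each group in \eqref{eq:berger} is the stabilizer of some forms, except $\mathrm{Sp}(m)\mathrm{Sp}(1)$, for which we use that it is the stabilizer of the subspace $\mathfrak{sp}(1)\subset\Lambda^2$. Only the case of a symmetric space $N$ remains.

Since $a$ preserves $\mathfrak{k}\subset\Lambda^2$, it normalizes $K$. Multiplying $a$ by an element of $K$, we may assume that it preserves a maximal torus $T_K$ and a system of positive roots. For a weight $\mu$ of $\C^n$, let $S_\mu$ be the sum of the weight spaces with weights $\nu\geq\mu$. The top exterior power of $S_\mu$ is a highest weight line, and it is the only one in the irreducible module that it generates. Hence $a$ preserves this line, and $S_{a\mu}=aS_\mu=S_\mu$. It follows that $a\mu=\mu$ for every weight, so $a$ centralizes $T_K$.

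An automorphism of a compact connected Lie group which fixes a maximal torus pointwise is conjugation by an element of that torus. Multiplying $a$ by an element of $T_K$, we may thus assume that $a$ centralizes $K$. By Schur's lemma, either $a=\pm1$, or $a=\exp(tJ)$ for a $K$-invariant orthogonal complex structure $J$.

In the latter case, $N$ is K\"ahler--Einstein with nonzero Einstein constant. Its Ricci form lies in $\mathfrak{k}$ and is a nonzero multiple of $J$, so $a\in K$. If $a=-1$, there is no invariant form of odd degree, so $N$ has positive Euler characteristic. Then $K$ has the same rank as the isometry group of $N$. The symmetric pair is therefore inner, and the geodesic symmetry $-1$ lies in $K$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{af} E. Acerbi, N. Fusco, \emph{Semicontinuity problems in the calculus of variations}, Arch. Rational Mech. Anal. 86 (1984).

\bibitem{aps} B. Allen, R. Perales, C. Sormani, \emph{Volume above distance below}, J. Differential Geom. 126 (2024).

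\bibitem{ak} L. Ambrosio, B. Kirchheim, \emph{Currents in metric spaces}, Acta Math. 185 (2000).

\bibitem{bamler} R. Bamler, \emph{A Ricci flow proof of a result by Gromov on lower bounds for scalar curvature}, Math. Res. Lett. 23 (2016).

\bibitem{besse} A. Besse, \emph{Einstein Manifolds}, Springer, 1987.

\bibitem{bcg} G. Besson, G. Courtois, S. Gallot, \emph{Entropies et rigidit\'es des espaces localement sym\'etriques de courbure strictement n\'egative}, Geom. Funct. Anal. 5 (1995).

\bibitem{bi} D. Burago, S. Ivanov, \emph{Boundary rigidity and filling volume minimality of metrics close to a flat one}, Ann. of Math. 171 (2010).

\bibitem{cct} J. Cheeger, T. Colding, G. Tian, \emph{On the singularities of spaces with bounded Ricci curvature}, Geom. Funct. Anal. 12 (2002).

\bibitem{chern} S. S. Chern, \emph{On a generalization of K\"ahler geometry}, in Algebraic Geometry and Topology, Princeton University Press, 1957.

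\bibitem{cdm} S. Conti, G. Dolzmann, S. M\"uller, \emph{The div--curl lemma for sequences whose divergence and curl are compact in $W^{-1,1}$}, C. R. Math. Acad. Sci. Paris 349 (2011).

\bibitem{eg} L. C. Evans, R. Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

\bibitem{fhs} A. Futaki, S. Honda, S. Saito, \emph{Fano--Ricci limit spaces and spectral convergence}, Asian J. Math. 21 (2017).

\bibitem{gromov} M. Gromov, \emph{Dirac and Plateau billiards in domains with corners}, Cent. Eur. J. Math. 12 (2014).

\bibitem{ivanov} S. Ivanov, \emph{Gromov--Hausdorff convergence and volumes of manifolds}, Algebra i Analiz 9 (1997).

\bibitem{kn} S. Kobayashi, K. Nomizu, \emph{Foundations of Differential Geometry}, Vol. I, Interscience, 1963.

\bibitem{ls} G. Liu, G. Sz\'ekelyhidi, \emph{Gromov--Hausdorff limits of K\"ahler manifolds with Ricci curvature bounded below}, Geom. Funct. Anal. 32 (2022).

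\bibitem{muller} O. M\"uller, \emph{Connected holonomy is lower semicontinuous}, arXiv preprint.

\bibitem{portegies} J. Portegies, \emph{Semicontinuity of eigenvalues under intrinsic flat convergence}, Calc. Var. Partial Differential Equations 54 (2015).

\bibitem{sew} U. Semmelmann, G. Weingart, \emph{Vanishing theorems for quaternionic K\"ahler manifolds}, J. Reine Angew. Math. 544 (2002).

\bibitem{simon} M. Simon, \emph{Deformation of $C^0$ Riemannian metrics in the direction of their Ricci curvature}, Comm. Anal. Geom. 10 (2002).

\bibitem{sw} C. Sormani, S. Wenger, \emph{The intrinsic flat distance between Riemannian manifolds and other integral current spaces}, J. Differential Geom. 87 (2011).

\bibitem{teleman} N. Teleman, \emph{The index of signature operators on Lipschitz manifolds}, Publ. Math. IH\'ES 58 (1983).

\end{thebibliography}

\end{document}
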